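\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\caI}{{\mathcal I}}
\newcommand{\caL}{{\mathcal L}}
\newcommand{\caN}{{\mathcal N}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\caR}{{\mathcal R}}
\newcommand{\caT}{{\mathcal T}}
\newcommand{\caU}{{\mathcal U}}
\newcommand{\caW}{{\mathcal W}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\QK}{\Delta Q_{\mathrm K}}

\title{The rate of exactness of linear response in the quantum Hall effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

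\begin{document}

\begin{abstract}
The charge pumped by a slowly driven, gapped lattice system agrees with Kubo's formula to all orders in the adiabatic parameter $\epsilon$. We determine how small the correction is. For a driving of Gevrey class $\alpha>1$ along a line, its worst-case size in large volume is $\exp(-\epsilon^{-\beta+o(1)})$ with $\beta=\min\{1/\alpha,2/3\}$. The ceiling $2/3$ is a many-body effect. For flux insertion, we raise it to $3/4$ and require a gap only at zero flux.
\end{abstract}

\maketitle

\section{Introduction}

Kubo's formula describes the Hall response far better than its derivation by first order perturbation theory suggests. For Laughlin's pump~\cite{Laughlin}, Klein and Seiler~\cite{KS} showed that the flux averaged conductance has no power-law corrections. Bachmann, De~Roeck, Fraas and Lange~\cite{BDFL} removed the average and made the estimate uniform in the volume. Consider an interacting gapped system on a torus of size $L$, driven along a line at rate $\epsilon$. They proved that the charge $\Delta Q_\epsilon$ crossing a transverse line and the charge $\Delta Q_\parallel$ moved by parallel transport satisfy
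\begin{equation}\label{old}
\Delta Q_\epsilon=\Delta Q_\parallel+\caO(\epsilon^\infty)+\caO_\epsilon(L^{-\infty}),
\end{equation}
where the last term is not controlled in $\epsilon$. Statements to all orders are also known for the stationary response to an electric field~\cite{MM,WMMMT} or to a potential step~\cite{TW}. None of these results gives the size of the correction.

For a system of fixed size, a driving of Gevrey class $\alpha$ leads to adiabatic errors $\exp(-c\epsilon^{-1/\alpha})$, see~\cite{Nenciu}. For extended systems, the adiabatic theorem of~\cite{BDF,MT} holds to all orders. The best quantitative version we know of is due to Bachmann, Maier and Young~\cite{BMY}, who obtain $\exp(-c\epsilon^{-\xi})$ for $\xi<1/(9d+3)$ and analytic driving in $d$ dimensions. Their interactions and spectral patches are more general than ours. Their theorem concerns local observables, and an analytic driving cannot start and stop as that of a pump does.

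In this work, we find the optimal exponent in~\eqref{old}. Let
\begin{equation}\label{N}
N_b(\epsilon)=\min\big\{\epsilon^{-1/\alpha},\ \epsilon^{-b}/|\log\epsilon|\big\},
\end{equation}
and let $\QK=\Delta Q_\parallel+\caO(L^{-\infty})$ be the charge given by Kubo's formula. Theorem~\ref{thm:main} states that
\begin{equation*}
|\Delta Q_\epsilon-\QK|\le C\ep{-cN_{2/3}(\epsilon)}+C\epsilon^{-1}\ep{-cL/\log L}
\end{equation*}
with constants independent of both $\epsilon$ and $L$. Theorem~\ref{thm:lower} provides pumps whose correction is at least $\exp(-C\epsilon^{-\min\{1/\alpha,2/3\}})$. Hence the rate of a finite system survives the thermodynamic limit if $\alpha>3/2$, and it does not if $\alpha<3/2$. Flux insertion is better than a general pump: by Theorem~\ref{thm:Laughlin}, $N_{2/3}$ can then be replaced by $N_{3/4}$. As in~\cite{HM,TW}, this last result assumes a gap for the unperturbed Hamiltonian only.

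Two points remain open. For $\alpha>3/2$ our upper and lower bounds match up to the constants, but for $\alpha\le 3/2$ they differ by the logarithm in~\eqref{N}. Moreover, we do not know whether $3/4$ is optimal for flux insertion.

\section{The gap as a convexity bound}\label{sec:informal}

This section is informal and is not used in the proofs.

If $\ell$ sites are driven, then $\Vert\partial_sH_s\Vert$ is of order $\ell$. At low energies it is effectively much smaller. Let $E_s$ be the ground state energy. For any state $\psi$, the function $s\mapsto\langle\psi,(H_s-E_s)\psi\rangle$ is non-negative and has a second derivative of order $\ell$. By Glaeser's inequality~\cite{Glaeser}, its first derivative is at most of order $\sqrt\ell$ wherever the function is of order one. So the Hamiltonian varies on the scale $\ell^{-1/2}$ in $s$. Now an accuracy $\ep{-n}$ is achieved over a physical time of order $n$. During that time the light cone covers $\ell\sim n$ driven sites, and $s$ changes by $\epsilon n$. The condition $\epsilon n\lesssim\ell^{-1/2}$ reads $n\lesssim\epsilon^{-2/3}$.

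The same exponent arises from below. A string of $\ell$ flipped spins may have the energy $1+\ell(s-\frac12)^2$. This does not close the gap, but it vanishes at a distance $\ell^{-1/2}$ from the real axis. If the string couples to the ground state with amplitude $\ep{-\ell}$, it is excited with amplitude $\exp(-\ell-c/(\epsilon\sqrt\ell))$, which is largest for $\ell\sim\epsilon^{-2/3}$. Such strings are relatives of the bubbles that limit the lifetime of a false vacuum, see~\cite{YL}.

There are two obstacles to a proof of the upper bound. First, cutting off the driving outside a ball may close the gap. We use instead convex combinations of two suitably rotated gapped Hamiltonians, for which both the gap and Glaeser's inequality are immediate. Second, the pump runs for a time $\epsilon^{-1}$, which is much longer than $n$. We therefore consider the evolution that runs at full speed and then brakes, and we differentiate it with respect to the point where it stops. The resulting generator involves the braking period only, and it turns out to implement parallel transport up to $\ep{-cn}$.

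In contrast with~\cite{BDFL,BMY}, we never expand in the algebra of local interactions, and we do not use the many-body index~\cite{BBDF}. As in~\cite{KS}, the transported charge is expressed as a derivative with respect to a twist.

\section{Equality of charge transports beyond all orders}

\subsection{Spatial setup}

The setting is that of~\cite{BDFL}. Let $\Gamma=\bbZ_L^2$ with $L$ even and coordinates in $(-L/2,L/2]$. We write $\dist$ for the graph distance and $B_r(x)$ for the balls. Observables belong to the even CAR algebra over $\Gamma$ or to the algebra of a spin system. The strip $\eta=\{0\le x_2<L/2\}$ has the boundaries $\eta_-=\{x_2=0\}$ and $\eta_+=\{x_2=L/2-1\}$. The sets $\nu,\nu_\pm$ are defined likewise with $x_1$.

The charge in $Z\subset\Gamma$ is $Q_Z=\sum_{X\subset Z}q(X)$. The $q(X)$ are supported in $X$, commute, have integer spectrum and norm at most $m_q$, and vanish if $\mathrm{diam}X>R$. We set $Q=Q_\nu$. The Hamiltonian is
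\begin{equation*}
H_s=\sum_{x\in\Gamma}h_{s,x},\qquad s\in\bbR,
\end{equation*}
where $h_{s,x}$ is self-adjoint, is supported in $B_R(x)$ and commutes with $Q_\Gamma$. Let $E_s$ be its lowest eigenvalue and $P_s$ the corresponding projection. A dot denotes the derivative with respect to the argument.

\subsection{Assumptions}

\begin{assumption}[Gap]\label{a:gap}
For all $s$, the rank of $P_s$ is $p$, and $H_s-E_s\ge\gamma(1-P_s)$ with $\gamma>0$.
\end{assumption}

\begin{assumption}[Gevrey driving]\label{a:gevrey}
The functions $s\mapsto h_{s,x}$ are smooth, and constant for $s\le0$ and for $s\ge1$. For some $\alpha>1$ and all $k\ge0$, we have $\Vert\partial_s^kh_{s,x}\Vert\le m_\Phi^{k+1}k!^\alpha$.
\end{assumption}

\begin{assumption}[Driving along a line]\label{a:line}
$\dot h_{s,x}=0$ if $\dist(x,\eta_-)>R$.
\end{assumption}

Assumption~\ref{a:line} is the strictly local form of the one in~\cite{BDFL}, where rapidly decaying tails are allowed. We do not require $H_0=H_1$. All constants $c,C>0$ depend only on $R,m_q,m_\Phi,\alpha,\gamma,p$ and may change from line to line.

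\subsection{Kubo's formula and the results}

Let $\omega_s=p^{-1}\Tr(P_s\,\cdot\,)$, and let $U_\epsilon(s)$ solve $\iu\epsilon\dot U_\epsilon=H_sU_\epsilon$ with $U_\epsilon(0)=1$. By charge conservation, $j_{s,x}=\iu[h_{s,x},Q]$ vanishes unless $x$ is within a distance $CR$ of $\nu_-\cup\nu_+$. The current across $\nu_-$ and the transported charge are
\begin{equation}\label{DQ}
J_s=\sum_{|x_1|\le L/4}j_{s,x},\qquad
\Delta Q_\epsilon=\frac1\epsilon\int_0^1\omega_0\big(U_\epsilon(s)^*J_sU_\epsilon(s)\big)\,ds.
\end{equation}
This is $p^{-1}\Tr(PT_{\epsilon,-})$ in the notation of~\cite{BDFL}. Linear response predicts $\QK=\int_0^1\kappa_s\,ds$, where
\begin{equation}\label{kubo}
\kappa_s=\iu\,\omega_s\Big(\dot H_s\frac{1-P_s}{(H_s-E_s)^2}J_s-J_s\frac{1-P_s}{(H_s-E_s)^2}\dot H_s\Big).
\end{equation}

\begin{thm}\label{thm:main}
Let Assumptions~\ref{a:gap}--\ref{a:line} hold. For all $\epsilon\le c$ and $L\ge C$,
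\begin{equation}\label{main}
|\Delta Q_\epsilon-\QK|\le C\ep{-cN_{2/3}(\epsilon)}+C\epsilon^{-1}\ep{-cL/\log L},
\end{equation}
and $\QK=\Delta Q_\parallel+\caO(L^{-\infty})$. Moreover, if $A$ is supported in a ball of radius $\epsilon^{-1}$, then
\begin{equation}\label{adia}
|\omega_0(U_\epsilon(1)^*AU_\epsilon(1))-\omega_1(A)|\le C\Vert A\Vert\ep{-cN_{2/3}(\epsilon)}.
\end{equation}
If the Gevrey bounds are replaced by arbitrary bounds on $\partial_s^kh_{s,x}$ that are uniform in $s,x,L$, then \eqref{main} holds with the right hand side $\caO(\epsilon^\infty)+\epsilon^{-1}\caO(L^{-\infty})$.
\end{thm}

The exponent in~\eqref{main} cannot be improved.

\begin{thm}\label{thm:lower}
For every $\alpha>1$ there are values of $R,m_q,m_\Phi,\gamma$ such that the following holds. For all $\epsilon\le c$ and $L\ge C/\epsilon$, there is a fermionic Hamiltonian satisfying Assumptions~\ref{a:gap}--\ref{a:line}, with $p=1$ and $H_0=H_1$, for which
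\begin{equation*}
\QK=0,\qquad \Delta Q_\epsilon\ge\exp\big(-C\epsilon^{-\min\{1/\alpha,\,2/3\}}\big).
\end{equation*}
\end{thm}

The example depends on $\epsilon$, while the constants in the assumptions do not. No relation between different volumes is assumed here or in~\cite{BDFL}. One may therefore use the example for each $\epsilon=1/j$ at infinitely many values of $L$. This gives a single family for which $\limsup_{L\to\infty}\Delta Q_{1/j}$ obeys the lower bound for all large $j$.

We turn to flux insertion. Let $H=\sum_xh_x$ be time independent. Let $H^\phi$ be obtained by replacing $h_x$ with $\ep{\iu\phi Q_\eta}h_x\ep{-\iu\phi Q_\eta}$ for $|x_2|\le L/4$, which changes $H$ only along $\eta_-$. The Hall conductance $\sigma_{\mathrm H}$ is~\eqref{kubo} at $\phi=0$, with $\partial_\phi H^\phi$ in place of $\dot H_s$.

\begin{thm}\label{thm:Laughlin}
Let $H$ satisfy Assumption~\ref{a:gap} and $\Vert h_x\Vert\le m_\Phi$. Let $H_s=H^{\phi(s)}$, where $\phi$ vanishes for $s\le0$, is constant for $s\ge1$, and $|\partial_s^k\phi|\le m_\Phi^{k+1}k!^\alpha$. For all $\epsilon\le c$ and $L\ge C/\epsilon$,
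\begin{equation*}
|\Delta Q_\epsilon-\phi(1)\sigma_{\mathrm H}|\le C\ep{-cN_{3/4}(\epsilon)}.
\end{equation*}
\end{thm}

\section{Braked evolutions and proofs}

In this section Assumptions~\ref{a:gap} and~\ref{a:gevrey} hold, and $\dot h_{s,x}=0$ for $x\notin\Lambda$. Here $\Lambda$ is the set of sites within distance $R$ of $\eta_-$ or, for Theorem~\ref{thm:Laughlin}, of $\eta_-\cup\eta_+$. In both cases, a ball of radius $\ell\ge1$ contains at most $C\ell$ sites of $\Lambda$.

\subsection{Scales and filters}\label{sec:scales}

Let $n$ be a large integer. We write $a\approx b$ if $\Vert a-b\Vert\le C\ep{-cn}$, so that powers of $n$ are harmless. Set
\begin{equation*}
\rho=\rho_0n,\qquad \tau=1+\sum_{j=1}^{n+2}\frac{8\rho}j,\qquad \epsilon_*=c_*\min\{n^{-\alpha},\tau^{-3/2}\}.
\end{equation*}
Here $\rho_0=\max\{1,\mathrm eC_0/\gamma\}$ with $C_0$ from Lemma~\ref{lem:nenciu}, and the small constant $c_*$ is fixed in the proof of Lemma~\ref{lem:defect}. Note that $\tau$ is of order $n\log n$. We assume that
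\begin{equation}\label{standing}
\epsilon\le\epsilon_*,\qquad \ell_*:=\tau+\min\{L,\epsilon^{-1}\}\le n^C.
\end{equation}

We need the following cutoff, see~\cite[Section~1.3]{Hormander}. Convolve the indicator of $(-\infty,-\tau/2]$ with the normalized indicators of centred intervals of lengths $8\rho/j$, $j\le n+2$, and with a smooth probability density on $[-\frac12,\frac12]$. The result $\chi$ is smooth, equals $1$ for $t\le-\tau$ and $0$ for $t\ge0$, and
\begin{equation}\label{chi}
0\le\chi\le1,\qquad|\chi^{(k)}|\le k!\,(4\rho)^{-k}\qquad(k\le n+2).
\end{equation}

We also use the quasi-adiabatic filter of~\cite{HW,BMNS}, in a version adapted to $n$. Fix an even Schwartz function $w_0\ge0$ with $w_0(0)>0$ and Fourier support in $[-\gamma/20,\gamma/20]$. Let $w$ be the probability density proportional to $w_0(t)\,\mathrm{sinc}(\gamma t/40n)^{2n}$, where $\mathrm{sinc}\,x=x^{-1}\sin x$. Its Fourier support lies in $[-\gamma/10,\gamma/10]$, and its normalization is bounded uniformly in $n$. Let $W$ be odd with $W(t)=\int_t^\infty w$ for $t>0$. Then
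\begin{equation}\label{w}
|w(t)|+|W(t)|\le C_k(1+|t|)^{-k}\times\begin{cases}1&\text{for all }t,\\ \ep{-n}&\text{for }|t|\ge80n/\gamma.\end{cases}
\end{equation}
At fixed $s$, we often drop the index $s$ and set
\begin{equation*}
\overline A=\int w(t)\ep{\iu tH}A\ep{-\iu tH}dt,\qquad\caI(A)=\int W(t)\ep{\iu tH}A\ep{-\iu tH}dt .
\end{equation*}
The gap and an integration by parts give
\begin{equation}\label{filter}
[\overline A,P]=0,\qquad A=\overline A-\iu[H,\caI(A)].
\end{equation}
It follows that $K_s=\caI(\dot H_s)=\sum_{x\in\Lambda}K_{s,x}$, with $K_{s,x}=\caI(\dot h_{s,x})$, satisfies $\dot P_s=\iu[K_s,P_s]$. By~\eqref{filter}, the matrix elements of $\caI(A)$ between a ground state and an excited state are $\iu A_{ab}/(E_a-E_b)$. Hence
\begin{equation}\label{kubo2}
\kappa_s=\omega_s(\iu[K_s,\caI(J_s)]).
\end{equation}
We shall repeatedly use that $\omega_s([A,A'])=0$ whenever $A$ commutes with $P_s$.

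Let $\tau\le\ell\le n^C$. We write $A\in\caL_\ell(x)$ if $\Vert A\Vert\le Cn^C$ and if, for all $k$ and all $r\ge C\ell$, $A$ is within $C_k\ep{-cn}r^{-k}$ of an observable supported in $B_r(x)$. This is a property of families, the constants being uniform in $n,\epsilon,L,s,x$. The Lieb-Robinson bound yields two facts, see Section~\ref{app:LR}.
\begin{itemize}
\item[(a)] $\caL_\ell(x)$ is stable under sums, products, the two filters, the evolution by $H_{\varsigma(t)}$ over a time $C\ell$ for any continuous $\varsigma$, and commutators with $\sum_yA_y$ where $A_y\in\caL_\ell(y)$.
\item[(b)] If $A\in\caL_\ell(x)$, $A'\in\caL_\ell(y)$ and $\dist(x,y)\ge C\ell$, then $\Vert[A,A']\Vert\le C_k\ep{-cn}\dist(x,y)^{-k}$.
\end{itemize}
The constants produced by these operations do not depend on $c_*$.

\subsection{Short protocols}

Two operators \emph{agree on} $B$ if their difference commutes with all observables supported in $B$. A self-adjoint operator has a \emph{low band} if it has $p$ eigenvalues in $[-\gamma/10,\gamma/10]$ and all others in $[9\gamma/10,\infty)$.

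The first lemma undoes the change of the ground state outside a ball, at a quadratic cost in energy.

\begin{lemma}\label{lem:rotate}
Let $B$ be a ball of radius $\ell\ge1$ and $|r-s|\le1$. There is a unitary $\caU_r$, commuting with all observables supported within distance $2R$ of $B$, such that $Y_r=\caU_r^*(H_r-E_r)\caU_r$ satisfies
\begin{equation*}
\Tr(P_sY_r)\le C\ell(r-s)^2.
\end{equation*}
In particular, $Y_r$ agrees with $H_r$ on $B$.
\end{lemma}

\begin{proof}
Let $B'$ be the $2R$-neighbourhood of $B$ and $\bbE'$ the tracial conditional expectation onto its complement. Let $V_u$ and $\caU_u$ solve $\dot V_u=\iu K_uV_u$ and $\dot\caU_u=\iu\bbE'(K_u)\caU_u$, with $V_s=\caU_s=1$. Then $Z_u=V_u^*\caU_u$ solves
\begin{equation*}
\dot Z_u=-\iu k_uZ_u,\qquad k_u=\sum_{x\in\Lambda}V_u^*(1-\bbE')(K_{u,x})V_u.
\end{equation*}
We have $Y_r=Z_r^*\widehat HZ_r$, where $\widehat H=V_r^*(H_r-E_r)V_r$ annihilates $P_s$. Thus $\Tr(P_s\widehat H)=\Tr(P_s[k_u,\widehat H])=0$, and two applications of the fundamental theorem of calculus give
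\begin{equation*}
\Tr(P_sY_r)=-\int_s^rdu\int_s^udu'\,\Tr\big(P_sZ_{u'}^*[k_{u'},[k_u,\widehat H]]Z_{u'}\big).
\end{equation*}
We use the norms $\Vert\cdot\Vert_{x,k}$ of Section~\ref{app:LR}. The map $1-\bbE'$ annihilates the part of $K_{u,x}$ that is supported away from $B'$. By (Q1) and (Q2), the $x$-th term of $k_u$ therefore has norm at most $C_k(1+\dist(x,B'))^{-2}$. Up to a scalar, $\widehat H$ is a sum of terms with bounded norms as well. By (Q3), the double commutator is bounded by $C\sum_{x\in\Lambda}(1+\dist(x,B'))^{-2}\le C\ell$.
\end{proof}

The next lemma says that distant changes of the Hamiltonian are invisible, however large they are. The filtered operator in its proof is in the spirit of~\cite{DS}.

\begin{lemma}\label{lem:link}
Let $G_0,G_1$ agree with $H_r$ on $B_\ell(z)$, where $Cn\le\ell\le n^C$. Assume that both have a low band, with projections satisfying $\Vert\Pi_0-\Pi_1\Vert\le1/2$. If $A$ is supported in $B_{\ell/2}(z)$ and $\Vert A\Vert\le1$, then $\Tr(\Pi_0A)\approx\Tr(\Pi_1A)$.
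\end{lemma}

\begin{proof}
Let
\begin{equation*}
O=\int\frac{\sin(\gamma t/2)}{\pi t}\frac{w(t)}{w(0)}\,\ep{\iu tG_0}\ep{-\iu tG_1}\,dt.
\end{equation*}
The Fourier transform of the scalar weight equals $1$ on $[-2\gamma/5,2\gamma/5]$ and vanishes outside $[-3\gamma/5,3\gamma/5]$. Hence $O\Pi_1=\Pi_0O=\Pi_0\Pi_1=:M$. The Lieb-Robinson bound~\eqref{LR} for $|t|\le80n/\gamma$, and~\eqref{w} for larger $|t|$, give $[A,O]\approx0$. Therefore
\begin{equation*}
(\Pi_0A\Pi_0)M-M(\Pi_1A\Pi_1)=\Pi_0[A,O]\Pi_1\approx0.
\end{equation*}
The map $M:\mathrm{Ran}\,\Pi_1\to\mathrm{Ran}\,\Pi_0$ has an inverse of norm at most $2$. We multiply by it and take the trace.
\end{proof}

For a real function $f$, let $[f]_{\rho,m}=\sum_{k=1}^m\rho^k\sup|f^{(k)}|/k!$. A smooth function $\varsigma:[-2\tau,0]\to\bbR$ is a \emph{short protocol} if all its derivatives vanish at both ends and
\begin{equation}\label{short}
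[\varsigma]_{2\rho,n+2}\le5\epsilon_*\rho.
\end{equation}
In particular, $\varsigma$ varies by at most $5\epsilon_*\tau$.

\begin{lemma}\label{lem:short}
Let $b\ge1$, and let $c_*$ be small enough depending on $b$. Let $\varsigma$ be a short protocol from $r_0$ to $r_1$, and let $U$ be the propagator of $H_{\varsigma(t)}$ over $[-2\tau,0]$. If $A$ is supported in a ball $B_{b\tau}(z)$ and $\Vert A\Vert\le1$, then
\begin{equation*}
\omega_{r_0}(U^*AU)\approx\omega_{r_1}(A).
\end{equation*}
\end{lemma}

\begin{proof}
Let $B=B_\ell(z)$ with $\ell=b'\tau$ and $b'$ large depending on $b$. Set $s=r_1$ and $\mu=c_1\ell^{-1/2}$ with $c_1$ small. If $c_*$ is small, the protocol stays in the interval $|r-s|\le\mu/2$. On this interval, let $y=(r-s)/\mu$ and
\begin{align*}
G_r&=\tfrac{1+y}2Y_{s+\mu}+\tfrac{1-y}2Y_{s-\mu}+\caR_r,\\
\caR_r&=\sum_{\dist(x,B)\le R}\big(h_{r,x}-\tfrac{1+y}2h_{s+\mu,x}-\tfrac{1-y}2h_{s-\mu,x}\big).
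\end{align*}
Then $G_r$ agrees with $H_r$ on $B$. Only $C\ell$ terms of $\caR_r$ are non-zero, so that
\begin{equation*}
\Vert\caR_r\Vert\le C\ell\mu^2,\qquad\Vert\partial_r\caR_r\Vert\le C\ell\mu,\qquad\Vert\partial_r^j\caR_r\Vert\le C\ell m_\Phi^{j+1}j!^\alpha\quad(j\ge2).
\end{equation*}

\emph{The gap.} For $|u-s|\le\mu$, let $P'_u=\caU_u^*P_u\caU_u$. Since $Y_u\ge\gamma(1-P_u')$, Lemma~\ref{lem:rotate} gives
\begin{equation*}
\Vert P_u'-P_s\Vert^2\le\Tr(P_s(1-P_u'))\le Cc_1^2.
\end{equation*}
Hence $G_r\ge\gamma(1-P_s)-Cc_1$, while $\Vert P_sG_rP_s\Vert\le Cc_1^2$. By the min-max principle, $G_r$ has a low band if $c_1$ is small. The same two bounds show that its projection $\Pi_r$ satisfies $\Vert\Pi_r-P_s\Vert^2\le Cc_1$. Thus Lemma~\ref{lem:link} applies to $G_r$ and $Y_r$. For $A'$ supported in $B_{\ell/2}(z)$ with $\Vert A'\Vert\le1$, it yields
\begin{equation}\label{linked}
p^{-1}\Tr(\Pi_rA')\approx p^{-1}\Tr(P_r'A')=\omega_r(A').
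\end{equation}

\emph{The derivatives.} Let $\Vert O\Vert_G=\Vert(G+\gamma)^{-1/2}O(G+\gamma)^{-1/2}\Vert$. Since $Y_{s\pm\mu}\ge0$ and $|y|\le1/2$,
\begin{equation*}
\pm(Y_{s+\mu}-Y_{s-\mu})\le Y_{s+\mu}+Y_{s-\mu}\le4(G_r+\gamma).
\end{equation*}
It follows that $\Vert\partial_rG_r\Vert_{G_r}\le C/\mu$. Higher derivatives act on $\caR_r$ only. Let $\varrho=5\epsilon_*\rho$. By Fa\`a di Bruno's formula and~\eqref{short}, we have at $r=\varsigma(t)$
\begin{equation}\label{relative}
\sum_{k=1}^{n+1}\frac{\rho^k}{k!}\Vert\partial_t^kG_{\varsigma(t)}\Vert_{G_r}\le\sum_{j=1}^{n+1}\frac{\varrho^j}{j!}\Vert\partial_r^jG_r\Vert_{G_r}\le C\frac\varrho\mu+C\ell\varrho^2.
\end{equation}
The last step uses $j!\le2(n+1)^{j-2}$ for $2\le j\le n+1$, together with $\varrho n^{\alpha-1}\le Cc_*$. Since $\varrho\sqrt\ell\le 5c_*\sqrt{b'}$, the right hand side is below $1/10$ for small $c_*$. By Lemma~\ref{lem:nenciu}, the propagator $\tilde U$ of $G_{\varsigma(t)}$ satisfies $\tilde U\Pi_{r_0}\tilde U^*\approx\Pi_{r_1}$.

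Finally, by~\eqref{LR} there is $A'$ supported in $B_{\ell/2}(z)$, of norm at most $1$, with $U^*AU\approx A'\approx\tilde U^*A\tilde U$. Using~\eqref{linked} twice,
\begin{equation*}
\omega_{r_0}(U^*AU)\approx p^{-1}\Tr(\Pi_{r_0}\tilde U^*A\tilde U)\approx p^{-1}\Tr(\Pi_{r_1}A)\approx\omega_{r_1}(A).\qedhere
\end{equation*}
\end{proof}

\subsection{Braking}

For $t\in[-\tau,0]$, let $\varsigma_s(t)=s-\epsilon\int_t^0\chi$. This protocol starts with speed $\epsilon$ at $s-a$, where $a=\epsilon\int_{-\tau}^0\chi\le\epsilon\tau\le1$, and it comes to rest at $s$. Let $U_s(t,t')$ be the propagator of $H_{\varsigma_s(t)}$. The braked evolution and the braked state are
\begin{equation*}
\caW(s)=U_s(0,-\tau)U_\epsilon(s-a),\qquad\omega_s^\epsilon=\omega_0(\caW(s)^*\cdot\caW(s)).
\end{equation*}
Since the Hamiltonian is constant outside $[0,1]$,
\begin{equation}\label{ends}
\caW(0)=\ep{-\iu(\tau-a/\epsilon)H_0},\qquad\caW(1+a)=\ep{-\iu\tau H_1}U_\epsilon(1).
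\end{equation}
For an $s$-dependent observable $O$, write $\mathsf a_t(O)=U_s(0,t)O_{\varsigma_s(t)}U_s(0,t)^*$. Duhamel's formula gives
\begin{equation*}
\iu\dot\caW\caW^*=\epsilon^{-1}\mathsf a_{-\tau}(H)+\int_{-\tau}^0\mathsf a_t(\dot H)\,dt.
\end{equation*}
Moreover, $\partial_t\mathsf a_t(H)=\epsilon\chi(t)\mathsf a_t(\dot H)$. We conclude that
\begin{equation}\label{generator}
\iu\dot\caW(s)=(\epsilon^{-1}H_s+D_s)\caW(s),\qquad D_s=\int_{-\tau}^0(1-\chi(t))\,\mathsf a_t(\dot H)\,dt.
\end{equation}
Here $D_s=\sum_{x\in\Lambda}D_{s,x}$ with $D_{s,x}\in\caL_\tau(x)$. The extent to which $D_s$ fails to transport the ground state is measured by
\begin{equation}\label{xi}
\xi_s(A)=\partial_s\omega_s(A)-\omega_s(\iu[D_s,A])=-\omega_s(\iu[K_s+D_s,A]),
\end{equation}
where $A$ is kept fixed in the derivative.

\begin{lemma}\label{lem:defect}
If $A\in\caL_{\ell_*}(x)$, then $|\xi_s(A)|\le C\ep{-cn}(1+\dist(x,\Lambda))^{-2}$.
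\end{lemma}

\begin{proof}
\emph{Step 1: small supports.} Let $A$ be supported in a ball of radius $b\tau$, with $\Vert A\Vert\le1$. For $|\delta|\le\epsilon_*$, consider
\begin{equation*}
\varsigma^\delta(t)=s-\epsilon\int_t^0\big(\chi(u)-\chi(u+\tau)\big)du+\delta(1-\chi(t)),\qquad t\in[-2\tau,0].
\end{equation*}
By~\eqref{chi}, this is a short protocol from $s-\epsilon\tau$ to $s+\delta$. Let $U^\delta$ be its propagator. Since $\varsigma^0=\varsigma_s$ on $[-\tau,0]$, we have $\partial_\delta U^\delta=-\iu D_sU^0$ at $\delta=0$. By Lemma~\ref{lem:short},
\begin{equation*}
f(\delta)=\omega_{s-\epsilon\tau}\big((U^\delta)^*AU^\delta\big)-\omega_{s+\delta}(A)\approx0.
\end{equation*}
Moreover $|f''|\le Cn^C$. For the first term, this follows from Duhamel's formula and~(a). For the second, we differentiate $\partial_s\omega_s(A)=\omega_s(\iu[A,K_s])$ and use (Q1) and (Q3). Since $\epsilon_*\ge cn^{-C}$, a Taylor expansion with an exponentially small step shows that $f'(0)\approx0$. Now
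\begin{equation*}
f'(0)=\omega_{s-\epsilon\tau}\big((U^0)^*\iu[D_s,A]U^0\big)-\partial_s\omega_s(A).
\end{equation*}
We apply Lemma~\ref{lem:short} once more, with a larger $b$, to a local approximant of $\iu[D_s,A]$. This gives $\xi_s(A)\approx0$. By~(b) and~\eqref{xi}, the same holds for $A\in\caL_\tau(y)$, provided $b$ is large compared with the constants of $A$.

\emph{Step 2.} Following an idea of~\cite[Appendix~D]{Kitaev}, we write $H=\sum_y\overline{h_y}$, where each term commutes with $P$. Let $M=K+D$ and $F_y=\iu[M,\overline{h_y}]\in\caL_\tau(y)$. By the Jacobi identity,
\begin{equation*}
\omega([F_y,O])=\omega(\iu[M,[\overline{h_y},O]])=-\xi([\overline{h_y},O])
\end{equation*}
for any $O$. We choose $O=[H,F_y]$. The right hand side is then negligible by Step~1, and this single application fixes $b$ and hence $c_*$. The left hand side equals
\begin{equation*}
2\omega(F_y(H-E)F_y)\ge2\gamma p^{-1}\Vert(1-P)F_yP\Vert^2.
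\end{equation*}
As $F_y$ is self-adjoint, it follows that $[F_y,P]\approx0$.

\emph{Step 3: large supports.} Let $A\in\caL_{\ell_*}(x)$. By~\eqref{filter} and the Jacobi identity,
\begin{equation*}
\xi(A)=\omega\big(\iu[M,\iu[H,\caI(A)]]\big)=\sum_y\omega(\iu[F_y,\caI(A)]).
\end{equation*}
There are at most $Cn^C$ terms with $\dist(x,y)\le C\ell_*$, and each is negligible by Step~2. The others are summed using~(b). Thus $\xi(A)\approx0$, which is the claim if $\dist(x,\Lambda)\le C\ell_*$. Otherwise the claim follows directly from~\eqref{xi} and~(b).
\end{proof}

\begin{lemma}\label{lem:state}
If $A\in\caL_{\ell_*}(x)$ and $s\in[0,2]$, then
\begin{equation*}
|\omega_s^\epsilon(A)-\omega_s(A)|\le C\ep{-cn}(1+\dist(x,\Lambda))^{-2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $A_r=\caW(r)\caW(s)^*A\caW(s)\caW(r)^*$ for $r\in[0,s]$. The unitary $\caW(s)\caW(r)^*$ is a product of three propagators over a total time of at most $2\tau+2/\epsilon$. Hence $A_r\in\caL_{\ell_*}(x)$ by~(a) if $\epsilon^{-1}\le L$, and trivially otherwise. By~\eqref{generator}, the derivative of $r\mapsto\omega_r(A_r)$ is $\xi_r(A_r)$. This function equals $\omega_s(A)$ at $r=s$ and, by~\eqref{ends}, it equals $\omega_s^\epsilon(A)$ at $r=0$. Lemma~\ref{lem:defect} concludes the proof.
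\end{proof}

\subsection{Charge transport}

We now assume that $\tau\le cL$ with $c$ small. Let $S=\{|x_1|\le L/4\}$ if $\Lambda$ is one line, and $S=\{|x_1|,|x_2|\le L/4\}$ if it is two lines. We define $J^S_s=\sum_{y\in S}j_{s,y}$, and we define $\Delta Q_\epsilon^S$ and $\kappa_s^S$ by~\eqref{DQ} and~\eqref{kubo} with this current. In both cases the driving and the current meet only at the origin:
\begin{equation}\label{cross}
\dist(x,y)\ge c\big(\dist(x,0)+\dist(y,0)\big)-C\qquad\text{if }x\in\Lambda,\ y\in S,\ j_{\cdot,y}\neq0.
\end{equation}
In particular, the bounds of Lemmas~\ref{lem:defect} and~\ref{lem:state} can be summed over the terms of $J^S$.

\begin{lemma}\label{lem:charge}
Assume that $\omega_s(J_s^S)\approx I$ for all $s$, with $I$ independent of $s$. Then
\begin{equation*}
\Big|\Delta Q^S_\epsilon-\epsilon^{-1}I-\int_0^1\kappa^S_s\,ds\Big|\le C\epsilon^{-1}\ep{-cn}.
\end{equation*}
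\end{lemma}

\begin{proof}
Replace $H_s$ by $H_s+\theta J_s^S$ in the definitions of $\caW$ and $D$, and let a prime denote $\partial_\theta$ at $\theta=0$. By Duhamel's formula, $\caT(s)=\iu\caW(s)^*\caW'(s)$ is the current integrated along the braked evolution. The identity~\eqref{generator} holds for every $\theta$, and differentiating it gives
\begin{equation}\label{Tdot}
\partial_s\omega_0(\caT(s))=\omega_s^\epsilon\big(\epsilon^{-1}J_s^S+D_s'\big).
\end{equation}
By Lemma~\ref{lem:state}, $\omega_s^\epsilon(J_s^S)\approx I$. By~\eqref{ends} and the same lemma,
\begin{align*}
\omega_0(\caT(0))&\approx(\tau-a/\epsilon)I,\\
\omega_0(\caT(1+a))&=\Delta Q_\epsilon^S+\int_{-\tau}^0\omega^\epsilon_{1+a}\big(\ep{\iu tH_1}J_1^S\ep{-\iu tH_1}\big)dt\approx\Delta Q_\epsilon^S+\tau I.
\end{align*}
We integrate~\eqref{Tdot} over $[0,1+a]$. Since $\kappa^S_s=0$ for $s\ge1$, it remains to show that $\omega_s^\epsilon(D_s')\approx\kappa_s^S$.

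Duhamel's formula yields $D_s'=\sum_{x\in\Lambda}\sum_{y\in S}D_x^y$ with
\begin{equation*}
D_x^y=\int_{-\tau}^0(1-\chi(t))\Big(\delta_{xy}\,\mathsf a_t(\partial_s j_y)-\iu\int_t^0[\mathsf a_u(j_y),\mathsf a_t(\dot h_x)]\,du\Big)dt.
\end{equation*}
If every term $h_y$ is perturbed by $\theta j_y$, then to first order all terms are conjugated by $\ep{-\iu\theta Q}$. Hence $\sum_{y\in\Gamma}D_x^y=\iu[D_{s,x},Q]$. Let $\Lambda^\circ=\Lambda\cap B_{C\tau}(0)$ with $C$ large, and let $D^\circ=\sum_{x\in\Lambda^\circ}D_{s,x}$. The sites outside $S$ are at a distance at least $L/8$ from $\Lambda^\circ$. By~(b) and~\eqref{cross},
\begin{equation*}
D_s'\approx\sum_{x\in\Lambda^\circ}\sum_{y\in S}D_x^y\approx\iu[D^\circ,Q],
\end{equation*}
and the middle expression belongs to $\caL_\tau(0)$. By Lemma~\ref{lem:state}, $\omega_s^\epsilon(D_s')\approx\omega_s(\iu[D^\circ,Q])$.

By~\eqref{filter}, $Q=\overline Q-\sum_{y\in\Gamma}\caI(j_y)$, and $\overline Q$ commutes with $P$. Using (b) and~\eqref{cross} again, then \eqref{xi} and~\eqref{kubo2},
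\begin{equation*}
\omega(\iu[D^\circ,Q])=-\sum_{y\in\Gamma}\omega(\iu[D^\circ,\caI(j_y)])\approx-\omega(\iu[D,\caI(J^S)])=\kappa^S+\xi(\caI(J^S)).
\end{equation*}
The last term is negligible by Lemma~\ref{lem:defect}.
\end{proof}

The hypothesis of Lemma~\ref{lem:charge} is provided by Bloch's theorem, see~\cite{BF}. We include a proof because we need the error term.

\begin{lemma}\label{lem:bloch}
$\omega_s(J_s)\approx0$.
\end{lemma}

\begin{proof}
Let $H^-=\sum_{|x_1|\le L/4}h_x$ and $O=\iu[H,H^-]$. Then $J=\iu[H^-,Q]$, and $H^-+\caI(O)$ commutes with $P$ by~\eqref{filter}. Hence $\omega(J)=-\omega(\iu[\caI(O),Q])$. The operator $O$ is a sum of $CL$ local, charge conserving terms at a distance at least $L/5$ from $\nu_\pm$. By~\eqref{LR} and~\eqref{w}, the image of each under $\caI$ is within $C_k\ep{-cn}L^{-k}$ of a charge conserving observable supported at a distance at least $L/10$ from $\nu_\pm$. Such an observable commutes with $Q$, and $\Vert Q\Vert\le CL^2$.
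\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\lfloor c\min\{N_{2/3}(\epsilon),L/\log L\}\rfloor$ with $c$ small. Then~\eqref{standing} holds, and $\tau/L$ is small. Lemma~\ref{lem:bloch} and Lemma~\ref{lem:charge} with $I=0$ bound the left hand side of~\eqref{main} by $C\epsilon^{-1}\ep{-cn}$, which proves~\eqref{main}.

For~\eqref{adia}, take $n=\lfloor cN_{2/3}(\epsilon)\rfloor$. Lemma~\ref{lem:state} does not require $\tau\le cL$. We apply it to $\ep{-\iu\tau H_1}A\ep{\iu\tau H_1}$ at $s=1+a$ and use~\eqref{ends}.

The charge moved by parallel transport is, up to $\caO(L^{-\infty})$, given by $\Delta Q_\parallel=\int_0^1\omega_s(\iu[Q,K_s^-])ds$. Here $K^-_s$ is the part with $|x_1|\le L/4$ of the generator, defined with a fixed filter. Inserting $Q=\overline Q-\sum_y\caI(j_y)$ turns the integrand into $\sum_y\omega_s(\iu[K_s^-,\caI(j_y)])$. This differs from~\eqref{kubo2} by commutators of terms at distances of order $L$, hence by $\caO(L^{-\infty})$.

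Finally, the Gevrey bounds were used only in~\eqref{relative}. For a smooth driving, let $\epsilon_*=\tau^{-2}$ and $n=\lfloor c\min\{\epsilon^{-1/3},L/\log L\}\rfloor$. For any fixed $k$, the first $k+1$ terms of~\eqref{relative} are bounded by $C\varrho/\mu+C_k\ell\varrho^2$, which tends to zero as $n\to\infty$. Lemma~\ref{lem:nenciu} at order $k$ then gives Lemma~\ref{lem:short} with the error $\caO(n^{-\infty})$. All later steps hold with this error in place of $\ep{-cn}$.
\end{proof}

\subsection{The Laughlin pump}

We consider $\tilde H_s=\ep{\iu\phi(s)Q_\eta}H\ep{-\iu\phi(s)Q_\eta}$, which is gapped because $H$ is. After enlarging $R$ and $m_\Phi$, it satisfies Assumption~\ref{a:gevrey} and is driven along $\eta_-\cup\eta_+$. The gain in the exponent comes from spreading the twist over a strip.

\begin{lemma}\label{lem:flux}
For the family $\tilde H_s$ and $\tau\le cL$, Lemma~\ref{lem:short} holds with $\epsilon_*=c_*\min\{n^{-\alpha},\tau^{-4/3}\}$.
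\end{lemma}

\begin{proof}
Let $B=B_\ell(z)$ with $\ell=b'\tau$ as before, and let $m=\ell^{1/3}$. Choose $f,g:\Gamma\to[0,1]$ as follows. The function $f$ equals $1$ on $B_{2\ell}(z)$, vanishes outside $B_{3\ell}(z)$, and has Lipschitz constant $C/\ell$. The function $g$ equals the indicator of $\eta$ at distances larger than $m$ from $\eta_\pm$, and has Lipschitz constant $C/m$. Evaluating both at a chosen point of each set $X$, let
\begin{equation*}
F=\sum_Xf(X)g(X)q(X),\qquad F_1=\sum_Xf(X)\big(1_{X\subset\eta}-g(X)\big)q(X).
\end{equation*}
Then $\Vert F_1\Vert\le C\ell m$. By charge conservation, $\Vert\mathrm{ad}_F^k(h_x)\Vert$ is bounded by $C^k$ times the $k$-th power of the oscillation of $fg$ near $x$. Summing over $x$ gives $\Vert\mathrm{ad}_F^k(H)\Vert\le C^k\ell/m$ for $k\ge2$. We expand $\ep{\iu\theta F}(H-E)\ep{-\iu\theta F}\ge0$ to second order and take $\theta=\pm\sqrt{m/\ell}$. This yields
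\begin{equation*}
\pm\iu[F,H]\le\sqrt{\ell/m}\,(H-E+C).
\end{equation*}

Let $\varphi=\phi\circ\varsigma$. As in~\eqref{relative}, $[\varphi]_{2\rho,n+2}\le C\epsilon_*\rho=:\varrho$. Consequently $\sup|\dot\varphi|+[\dot\varphi]_{\rho,n+1}\le C\epsilon_*$. Define
\begin{equation*}
G(t)=\ep{\iu\varphi(t)F}(H-E)\ep{-\iu\varphi(t)F}+\dot\varphi(t)F_1.
\end{equation*}
The last term has norm at most $C\epsilon_*\ell^{4/3}$, so $G(t)$ has a low band if $c_*$ is small. Moreover,
\begin{equation*}
\sum_{k=1}^{n+1}\frac{\rho^k}{k!}\Vert G^{(k)}(t)\Vert_{G(t)}\le C\varrho\sqrt{\ell/m}+C\varrho^2\ell/m+C\epsilon_*\ell m .
\end{equation*}
Since $\rho\le\ell$, this is at most $C\epsilon_*\ell^{4/3}\le1/10$, and Lemma~\ref{lem:nenciu} applies.

Now $G(t)$ is the Hamiltonian $\widehat H(t)=\ep{\iu\varphi(F+F_1)}(H-E)\ep{-\iu\varphi(F+F_1)}$ seen in the frame rotating with $\ep{\iu\varphi F_1}$, and $\dot\varphi=0$ at both ends. Thus the propagator of $\widehat H$ maps its initial ground state projection to the final one, up to $C\ep{-cn}$. The operator $F+F_1-Q_\eta$ is supported at a distance of order $\ell$ from $B$. Hence $\widehat H(t)$ agrees with $\tilde H_{\varsigma(t)}$ on $B$, and their ground states coincide there. We conclude by~\eqref{LR}, as in Lemma~\ref{lem:short}.
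\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Laughlin}]
Let $n=\lfloor cN_{3/4}(\epsilon)\rfloor$. Apart from Lemma~\ref{lem:short}, the proofs above use only $\epsilon_*\ge cn^{-C}$ and $\epsilon_*\tau\le1$. By Lemma~\ref{lem:flux}, Lemma~\ref{lem:charge} therefore applies to $\tilde H_s$, with $S=\{|x_1|,|x_2|\le L/4\}$. By gauge covariance, its hypothesis holds with $I=\omega_0(J_0^S)$, and
\begin{equation*}
\kappa^S_s=\dot\phi(s)\,\omega_0\big(\iu[\caI(\iu[Q_\eta,H]),\caI(J^S_0)]\big)\approx\dot\phi(s)\,\sigma_{\mathrm H}.
\end{equation*}
The last step is~(b), since the two expressions differ by commutators of terms at a distance at least $L/5$.

The Hamiltonian $H^{\phi(s)}$ agrees with $\tilde H_s$ within distance $L/5$ of the terms of $J^S$. It agrees with $H$ within distance $L/5$ of the terms of $J-J^S$. For $L\ge C/\epsilon$, the bound~\eqref{LR} allows us to use these two dynamics in~\eqref{DQ}. Since $\epsilon^{-1}\le n^C$,
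\begin{equation*}
\Delta Q_\epsilon\approx\epsilon^{-1}\omega_0(J_0^S)+\phi(1)\sigma_{\mathrm H}+\epsilon^{-1}\omega_0(J_0-J_0^S).
\end{equation*}
Lemma~\ref{lem:bloch} for $H$ concludes the proof.
\end{proof}

\section{Pumps with the largest corrections}

\subsection{A string of flipped spins}

We take spinless fermions with $q(\{x\})=a_x^*a_x$. Let $m\le L/8$, and consider the pairs of sites $(u_1,u_1')=((-1,0),(0,0))$ and $(u_k,u_k')=((k-1,0),(k-1,1))$ for $2\le k\le m$. Only the first pair straddles the boundary of $\nu$. Let $n_k=a^*_{u'_k}a_{u'_k}$, $n_{m+1}=0$ and $\sigma_k=a^*_{u_k}a_{u_k'}+a^*_{u'_k}a_{u_k}$. For $\Omega\ge1$, $f\ge0$ and $|g|\le1/8$, define
\begin{align*}
H_s={}&\Omega n_1+\sum_{k=2}^m\Big((1-n_{k-1})n_k-\tfrac18n_{k-1}\sigma_k(1-n_{k+1})\Big)\\
&+f(s)\sum_{k=1}^mn_k+g(s)\sigma_1(1-n_2)+H_{\mathrm{aux}}.
\end{align*}
Here $H_{\mathrm{aux}}$ is the sum of $(a^*_{u_k}a_{u_k}+n_k-1)^2$ over the pairs and of $a_x^*a_x$ over all other sites. The functions $f,g$ will be supported in $(0,1)$.

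Let $|0\rangle$ be the state in which exactly the sites $u_k$ are occupied, and let $|k\rangle=\sigma_1\cdots\sigma_k|0\rangle$. The number of strings is
\begin{equation*}
\caN=n_1+\sum_{k\ge2}(1-n_{k-1})n_k=\sum_{k\ge1}n_k(1-n_{k+1}).
\end{equation*}
Since $n_{k-1}(1-n_{k+1})\le n_{k-1}(1-n_k)+n_k(1-n_{k+1})$, the hopping terms are bounded below by $-\caN/4$. For $g=0$, we thus have $H_s|0\rangle=0$ and
\begin{equation*}
H_s\ge\tfrac34\caN+H_{\mathrm{aux}}\ge\tfrac34(1-|0\rangle\langle0|).
\end{equation*}
Hence Assumption~\ref{a:gap} holds with $p=1$ and $\gamma=1/2$ for all $|g|\le1/8$.

The current is $J_s=\iu[H_s,n_1]$. By~\eqref{filter} and~\eqref{kubo2}, $\kappa_s=\partial_s\omega_s(n_1)$, and so $\QK=0$. On the other hand, $\Delta Q_\epsilon=\Vert n_1U_\epsilon(1)|0\rangle\Vert^2$. Let $U^0(s,s')$ be the propagator for $g=0$. It preserves the span of $|1\rangle,\dots,|m\rangle$, on which $n_1=1$. The Dyson expansion in $g$ gives
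\begin{equation}\label{dyson}
\sqrt{\Delta Q_\epsilon}\ge\frac1\epsilon\Big\Vert\int_0^1g(s)\,U^0(\tfrac12,s)|1\rangle\,ds\Big\Vert-\frac{\sup|g|^2}{\epsilon^2}.
\end{equation}

\subsection{The two lower bounds}

Fix a function $0\le\zeta\le1$ of Gevrey class $\alpha$ that is supported in $(0,1)$ and equals $1$ on $[\frac14,\frac34]$. We write $t=(s-\frac12)/\epsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The exponent $1/\alpha$.} Take $m=1$, $\Omega=1$, $f=0$ and $g=\lambda\zeta(s)\cos t$, with $\lambda=\exp(-\alpha\epsilon^{-1/\alpha})$. Since $\lambda\epsilon^{-k}\le k!^\alpha$, Assumption~\ref{a:gevrey} holds uniformly in $\epsilon$. Here $U^0(\frac12,s)|1\rangle=\ep{\iu t}|1\rangle$. The first term of~\eqref{dyson} is thus at least $\lambda\epsilon^{-1}\int\zeta\cos^2t\,ds\ge\lambda/(8\epsilon)$, and $\Delta Q_\epsilon\ge\lambda^2$ for small $\epsilon$.

\emph{The exponent $2/3$.} Take $m=\lceil\epsilon^{-2/3}\rceil$, so that $1\le\epsilon^2m^3\le2$, and
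\begin{equation*}
f(s)=\zeta(s)(s-\tfrac12)^2,\qquad g(s)=\lambda\zeta(s)\ep{-bm(s-1/2)^2},\qquad\lambda=\ep{-bm},
\end{equation*}
with $b=16\cdot671$. The function $\lambda\ep{-bm(s-1/2)^2}$ is bounded by $1$ on the strip $|\mathrm{Im}\,s|\le1$. So Assumption~\ref{a:gevrey} holds uniformly in $\epsilon$, provided $\Omega$ is bounded. We shall find a suitable $\Omega\in[1,134]$.

On the span of $|1\rangle,\dots,|m\rangle$, let $\hat k|k\rangle=k|k\rangle$ and let $T$ be the adjacency matrix of the path $1,\dots,m$. Let $M(t)$ be the entire solution of
\begin{equation*}
\dot M(t)=\iu M(t)\big(\epsilon^2t^2\hat k-T/8\big),\qquad M(0)=1.
\end{equation*}
It is unitary for real $t$, and $U^0(\frac12,s)=\ep{\iu\Omega t}M(t)$ for $|s-\frac12|\le\frac14$. Set
\begin{equation*}
F(t)=\ep{-bm\epsilon^2t^2}M(t)|1\rangle,\qquad\widehat F(\Omega)=\int_\bbR F(t)\ep{\iu\Omega t}dt.
\end{equation*}
The range $|s-\frac12|\ge\frac14$ is controlled by the Gaussian, and~\eqref{dyson} becomes
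\begin{equation}\label{dyson2}
\sqrt{\Delta Q_\epsilon}\ge\lambda\big(\Vert\widehat F(\Omega)\Vert-Cm\ep{-671m}\big)-\lambda^2\epsilon^{-2}.
\end{equation}
We bound $\widehat F$ from below by showing that $F$ grows quickly in imaginary time.

On the imaginary axis, $\partial_yM(\iu y)=M(\iu y)(\epsilon^2y^2\hat k+T/8)$, and all matrix entries are non-negative. We keep only $\hat k$ for $y\in[0,4m]$ and only $T$ for $y\in[4m,5m]$. This gives
\begin{equation}\label{growth}
\Vert F(5\iu m)\Vert\ge\langle m|M(5\iu m)|1\rangle\ge\ep{m\epsilon^2(4m)^3/3}\,\frac{(m/8)^{m-1}}{(m-1)!}\ge\ep{19m}.
\end{equation}

For real $x$ and $y\ge0$, the self-adjoint part of $\epsilon^2(x+\iu y)^2\hat k-T/8$ is bounded below by $-m\epsilon^2y^2-1/4$. Hence $\Vert M(x+\iu y)\Vert\le\exp(y/4+m\epsilon^2y^3/3)$. Integrating along $\mathrm{Im}\,t=0$ and along $\mathrm{Im}\,t=10m$, we obtain
\begin{equation*}
\Vert\widehat F(\Omega)\Vert\le Cm\min\{1,\ep{(670-10\Omega)m}\}\qquad(\Omega\in\bbR).
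\end{equation*}
In the inversion formula
\begin{equation*}
F(5\iu m)=\frac1{2\pi}\int\widehat F(\Omega)\ep{5m\Omega}d\Omega,
\end{equation*}
the range $\Omega\le1$ therefore contributes at most $C\ep{5m}$, and the range $\Omega\ge134$ at most $C$. By~\eqref{growth}, for large $m$ there is $\Omega\in[1,134]$ with $\Vert\widehat F(\Omega)\Vert\ge\ep{-670m}$. With this choice, \eqref{dyson2} yields $\Delta Q_\epsilon\ge\ep{-Cm}$.
\end{proof}

\section{Appendix}

\subsection{Lieb-Robinson bounds}\label{app:LR}

Let $H(t)$ be a sum of terms of range $R$ and bounded strength. There is $v>0$ such that, if $A(t)$ is the evolution of an observable $A$ over a time $t$, then
\begin{equation*}
\Vert[A(t),O]\Vert\le C\Vert A\Vert\Vert O\Vert\,|\mathrm{supp}A|\,\ep{v|t|-\dist(\mathrm{supp}A,\,\mathrm{supp}O)},
\end{equation*}
see~\cite{NSY,NSYf}. Let $A$ be supported in $B_r(z)$ and let $B=B_{r+d}(z)$. Let $U_B$ be generated by the terms of $H(t)$ supported in $B$, and let $U_G$ be generated by any self-adjoint $G(t)$ that agrees with $H(t)$ on $B$. Over a time interval of length $T$,
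\begin{equation}\label{LR}
\Vert U_G^*AU_G-U_B^*AU_B\Vert\le C\Vert A\Vert(1+r+d)^4\ep{vT-d}.
\end{equation}
Indeed, the evolution of $A$ by $U_B$ stays supported in $B$. In Duhamel's formula, only the terms of $H(t)$ crossing the boundary of $B$ then contribute. No bound on $G(t)$ is needed.

We now verify (a) and (b) of Section~\ref{sec:scales}. Sums and products are clear, and (b) follows by approximating in disjoint balls. For the evolution, replace $A$ by its approximant in $B_{r/2}(x)$ and use~\eqref{LR} with $d=r/2$. If $vT\le r/4$, the error is at most $Cn^Cr^4\ep{-r/4}$, which suffices for $r\ge C\ell$. For the filters, do the same for $|t|\le r/4v$ and use~\eqref{w} for larger $|t|$. In $[\sum_yA_y,A]$, drop the terms with $\dist(x,y)>r/2$ using~(b), and approximate the other $A_y$ in $B_{r/2}(y)$.

We also use standard quasi-locality estimates, see~\cite{BMNS,BDF,NSY} and, for the norms below, \cite[Section~2]{WMMMT} and~\cite[Section~2]{TW}. The tracial conditional expectations $\bbE_Z$ are contractions with $\bbE_Z\bbE_{Z'}=\bbE_{Z\cap Z'}$. Let
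\begin{equation*}
\Vert A\Vert_{x,k}=\Vert A\Vert+\sup_{r\ge0}(1+r)^k\Vert A-\bbE_{B_r(x)}A\Vert.
\end{equation*}
For every $k$ there are $k'$ and $C_k$ with the following properties.
\begin{itemize}
\item[(Q1)] $\Vert K_{s,x}\Vert_{x,k}+\Vert\partial_sK_{s,x}\Vert_{x,k}\le C_k$.
\item[(Q2)] If $V$ is the flow generated by $K_s$ over an interval of length at most $1$, then $\Vert V^*AV\Vert_{x,k}\le C_k\Vert A\Vert_{x,k'}$.
\item[(Q3)] $\Vert[A,A']\Vert_{x,k}\le C_k\Vert A\Vert_{x,k'}\Vert A'\Vert_{y,k'}(1+\dist(x,y))^{-k}$.
\end{itemize}
The constants do not depend on $n$, because the first bound in~\eqref{w} does not.

\subsection{An adiabatic theorem with form bounds}

The following is Nenciu's estimate~\cite{Nenciu}, for finitely many derivatives that are bounded only as forms.

\begin{lemma}\label{lem:nenciu}
There is a numerical constant $C_0$ with the following property. Let $G(t)$, $t\in[t_0,t_1]$, be a smooth family of self-adjoint matrices with a low band and band projection $\Pi(t)$. Assume that all derivatives of $G$ vanish at both ends and that, for some $n\ge1$ and $\rho>0$,
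\begin{equation*}
\sum_{k=1}^{n+1}\frac{\rho^k}{k!}\Vert G^{(k)}(t)\Vert_{G(t)}\le\frac1{10}\qquad\text{for all }t.
\end{equation*}
Then the propagator $U$ from $t_0$ to $t_1$ satisfies
\begin{equation*}
\Vert U\Pi(t_0)U^*-\Pi(t_1)\Vert\le\frac{t_1-t_0}\rho\Big(\frac{C_0n}{\gamma\rho}\Big)^n.
\end{equation*}
\end{lemma}

\begin{proof}
Let $R_z=(G-z)^{-1}$ on the circle $|z|=\gamma/2$. Define $\Pi_0=\Pi$ and
\begin{equation*}
\Pi_j=\frac1{2\pi}\oint R_z[\Pi,\dot\Pi_{j-1}]R_z\,dz+S_j-2\Pi S_j\Pi,\qquad S_j=\sum_{i=1}^{j-1}\Pi_i\Pi_{j-i}.
\end{equation*}
It is an algebraic fact, proved in~\cite{Nenciu}, that $[G,\Pi_j]=\iu\dot\Pi_{j-1}$ for $j\ge1$. These $\Pi_j$ vanish at both ends. The sum $\Sigma=\sum_{j=0}^n\Pi_j$ satisfies $\iu\dot\Sigma-[G,\Sigma]=\iu\dot\Pi_n$, so the norm to be estimated is at most $\int\Vert\dot\Pi_n\Vert dt$.

At fixed $t$, let $|F|_m=\sum_{k=0}^m\rho^k\Vert F^{(k)}(t)\Vert/k!$. These norms are submultiplicative, and $|\dot F|_{m-1}\le(m/\rho)|F|_m$. On the circle, $\Vert(G+\gamma)^{1/2}R_z(G+\gamma)^{1/2}\Vert\le5$. The Taylor coefficients of $R_z$ at $t$ are given by the Neumann series, which by hypothesis is dominated by a geometric series of ratio $1/2$. Hence $|R_z|_{n+1}\le12/\gamma$ and $|\Pi|_{n+1}\le6$.

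Write $|\Pi_j|_{n+1-j}=\beta_j(n/\gamma\rho)^j$. Then $\beta_0\le6$, and the recursion gives
\begin{equation*}
\beta_j\le C_1\beta_{j-1}+C_1\sum_{i=1}^{j-1}\beta_i\beta_{j-i}\qquad(1\le j\le n)
\end{equation*}
with a numerical constant $C_1$. For $j\ge1$, the $\beta_j$ are thus dominated by the Taylor coefficients of the solution of $y=C_1x(6+y)+C_1y^2$ with $y(0)=0$. This solution is analytic near $x=0$, so $\beta_j\le C_0^j$. Finally, $\Vert\dot\Pi_n\Vert\le\rho^{-1}|\Pi_n|_1$.
\end{proof}

\end{document}
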